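\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{obs}[theorem]{Observation}

\begin{document}

\title{How Far Off is Burr's Bound? A Greedy Answer}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Burr conjectured that a tree whose partition classes have sizes $t_1$ and $t_2 \ge 2t_1$ has Ramsey number $2t_2-1$. Das, Reed and Skokan recently showed that the largest Ramsey number of such a tree is in fact $2t_2+\Theta\big(\max(t_1^2/t_2,\sqrt{t_1})\big)$. We give a simpler, self-contained proof of their theorem, using only greedy embeddings and counting. The shape of the tree matters only in finding one nearly monochromatic cut, after which a single argument handles all trees.
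\end{abstract}

\section{Introduction}

For a tree $T$, let $\mathcal R(T)$ be the least $n$ for which $K_n$ contains a monochromatic copy of $T$ however its edges are coloured red and blue. Trees of the same order $t$ can have very different Ramsey numbers: roughly $3t/2$ for the path~\cite{GG}, and roughly $2t$ for the star~\cite{Ha}. The bipartition is a better guide. We call $T$ a \emph{$(t_1,t_2)$-tree} if its partition classes $I_1$ and $I_2$ have sizes $t_1\le t_2$. We write $t=t_1+t_2$, and let $f(t_1,t_2)$ be the largest Ramsey number of a $(t_1,t_2)$-tree.

In 1974, Burr~\cite{Burr} proved that $\mathcal R(T)\ge \max(2t_2,\,2t_1+t_2)-1$, and conjectured that this is the true value. We are concerned with the range $t_2\ge 2t_1$, where his bound is $2t_2-1$. It comes from two blue cliques of order $t_2-1$ joined completely in red: a monochromatic copy of $T$ would need all of $I_2$ to lie in one clique.

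Grossman, Harary and Klawe~\cite{GHK} found double stars that exceed Burr's bound by one, and Norin, Sun and Zhao~\cite{NSZ} showed that for $t_2=2t_1$ double stars exceed it by a constant factor. When the maximum degree is a small enough fraction of $t$, the bound is correct. This was proved asymptotically by Haxell, {\L}uczak and Tingley~\cite{HLT} and exactly by Montgomery, Pavez-Sign\'e and Yan~\cite{MPY}, in both cases with the Regularity Lemma.

Das, Reed and Skokan~\cite[Theorem 1.1]{DRS} determined the order of the worst error for $t_2\ge 2t_1$. They showed that $f(t_1,t_2)=2t_2+\Theta(\mu)$, where
\[
\mu=\max\left(\frac{t_1^2}{t_2},\sqrt{t_1}\right).
\]
We give a simpler proof of this result, in the following explicit form.

\begin{theorem}\label{thm:main}
For all integers $t_1\ge 1$ and $t_2\ge 2t_1$,
\[
2t_2+\frac{\mu}{25}-3\;\le\; f(t_1,t_2)\;\le\; 2t_2+5\cdot 10^6\mu .
\]
\end{theorem}

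Once $t_1$ is large, the left side is at least $2t_2+\mu/50$. The lower bound in~\cite{DRS} is likewise for large $t_1$, as it must be, since $f(1,t_2)\le 2t_2$. That paper also has a separate theorem on trees of restricted maximum degree, which we do not treat.

The difficulty lies in the upper bound. Wang and Wang~\cite{WW} have a short argument for stars with some edges subdivided once, but for general trees the only earlier proof we know is that of~\cite{DRS}. It distinguishes trees according to whether some vertex is adjacent to many leaves. For each kind of tree, it refines a partition of the host graph in several rounds, until the degrees in both colours are controlled at every vertex. Each kind then receives its own final embedding, and Hall's theorem is used throughout to place the leaves.

We keep the plan of showing that a colouring with no monochromatic $T$ resembles Burr's, and make three changes. First, the only structure we extract from the shape of $T$ is one cut with few blue edges, together with a bound on the blue degrees. The rest of the proof is the same for all trees, and the partition is never refined after one round of discarding vertices. Second, for trees with no vertex of large degree, we find the cut by embedding most of the tree greedily and letting the remaining vertices push leaves out of their way. This replaces the pairing argument of~\cite{DRS}, and Hall's theorem is no longer needed. Third, the easy lemma that limits the number of high-degree vertices also forces blue edges across the cut, whatever the tree. One final embedding, in blue, therefore suffices. We point out the ingredients taken from~\cite{DRS} as they appear, and prove everything we use.

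Section~\ref{sec:lb} contains the lower bound and Section~\ref{sec:ub} the upper bound. We close with some remarks in Section~\ref{sec:cr}.

\section{The Lower Bound}\label{sec:lb}

The lower bound in Theorem~\ref{thm:main} follows from the next proposition. The construction is essentially that of~\cite{DRS}, arranged so that one family of colourings covers all $t_1$ and $t_2$.

\begin{prop}\label{prop:lb}
Let $t_2\ge 2t_1$ and $d=\lfloor \mu/50\rfloor$. Some $(t_1,t_2)$-tree $T$ has $\mathcal R(T)\ge 2t_2+2d-1$.
\end{prop}

For $d=0$ this is Burr's bound, so we assume $d\ge1$. Then $t_1\ge 100$ and $d\le t_1/100$.

\subsection{The Trees and the Colourings}

Given an integer $q\ge1$, let $p=\lceil (t_1-1)/q\rceil$. The tree $T_q$ has a root with $t_2$ children and $t_1-1$ grandchildren. The grandchildren are shared among $p$ of the children, with at most $q$ to each. This is a $(t_1,t_2)$-tree.

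Let $a=t_2+d-1$, and let $h$ be an integer with $d\le h\le a$. Take disjoint blue cliques $C_1$ and $C_2$ of order $a$, and call $h$ vertices of each \emph{hubs}. Every vertex selects $d$ hubs in the opposite clique. By dealing out the hubs in cyclic order, we ensure that none is selected more than $\lceil ad/h\rceil$ times. An edge between the cliques is blue if one of its ends selected the other, and red otherwise. Thus every blue edge between the cliques contains a hub, and every vertex lies in at least $d$ and at most $\Delta=d+\lceil ad/h\rceil$ of these edges.

\subsection{No Monochromatic Trees}

\begin{lemma}\label{lem:lb}
This colouring of $K_{2a}$ has no monochromatic $T_q$ if $(p+q+1)\Delta+d\le t_1$, or if $q=1$ and $2\Delta+2h+d\le t_1$.
\end{lemma}

\begin{proof}
Red degrees are at most $a-d<t_2$, so there is no red copy. Consider a blue copy, with its root in $C_1$, say. It has at least $t-a=t_1-d+1$ vertices in $C_2$. At most $\Delta$ children of the root lie in $C_2$, and together with their own children they account for at most $(q+1)\Delta$ vertices. Any other vertex of the copy in $C_2$ is a grandchild whose parent is in $C_1$. There are at most $p\Delta$ of these. If $q=1$ there are at most $2h$, since the edges to their parents are disjoint and each contains a hub. Under either hypothesis the copy has at most $t_1-d$ vertices in $C_2$, a contradiction.
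\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lb}]
If $\mu=\sqrt{t_1}$, take $q=\lceil\sqrt{t_1}\,\rceil$ and $h=a$. Then $p\le q$ and $\Delta=2d$, so
\[
(p+q+1)\Delta+d\le(4q+3)d\le 11\sqrt{t_1}\,d\le t_1 .
\]
If $\mu=t_1^2/t_2$, take $q=1$ and $h=\lceil t_1/5\rceil$. Then $ad\le 2t_2d\le t_1^2/25\le h^2$, so $\Delta\le d+h$ and
\[
2\Delta+2h+d\le 4h+3d\le 0.83t_1+4\le t_1 .
\]
In both cases Lemma~\ref{lem:lb} gives $\mathcal R(T_q)\ge 2a+1=2t_2+2d-1$.
\end{proof}

\section{The Upper Bound}\label{sec:ub}

The upper bound in Theorem~\ref{thm:main} is a consequence of the following.

\begin{prop}\label{prop:ub}
Let $t_2\ge 2t_1$, $k=\lceil 10^6\mu\rceil$ and $n=2t_2+4k$. Then $\mathcal R(T)\le n$ for every $(t_1,t_2)$-tree $T$.
\end{prop}

Throughout this section we fix $T$ and suppose, for a contradiction, that a colouring of $K_n$ has no monochromatic copy of it. We write $V$ for the vertex set, $G_r$ and $G_b$ for the red and blue graphs, and $N_r(v)$ and $N_b(v)$ for neighbourhoods in them. We first find two disjoint blue subgraphs of large minimum degree that cover almost all of $V$. We then embed $T$ in blue, sending enough of it into one subgraph for the rest to fit in the other.

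\subsection{Some Machinery}

We begin with versions of the preliminary observations of~\cite{DRS}. Recall that a graph with at most $n$ vertices and at least $jn>0$ edges has a subgraph of minimum degree at least $j$, found by repeatedly deleting vertices of smaller degree. If $n>6t_2$, then some colour has at least $n(n-1)/4\ge tn$ edges, and $T$ embeds greedily in a subgraph of minimum degree at least $t$. Hence $n\le 6t_2$.

Let $L_2$ be the set of leaves in $I_2$, and call $T-L_2$ the \emph{core}. If we root $T$ in $I_1$, then each vertex of $I_2\setminus L_2$ has a child in $I_1$. So $|I_2\setminus L_2|<t_1$, and the core has fewer than $2t_1$ vertices. Embedding it greedily in a bipartite subgraph of minimum degree at least $t_1$ gives the following.

\begin{obs}\label{obs:core}
If disjoint sets $W_1,W_2\subseteq V$ are joined by at least $t_1n$ edges of one colour, then there is a copy of the core in that colour with $I_1$ in $W_1$ and $I_2\setminus L_2$ in $W_2$.
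\end{obs}

\begin{lemma}\label{lem:high}
In neither colour is there a set $Q$ of $6t_1$ vertices, each with at least $t_2$ neighbours outside $Q$.
\end{lemma}

\begin{proof}
At least $6t_1t_2\ge t_1n$ edges of that colour would leave $Q$. Embed the core with $I_1$ in $Q$ and the rest outside $Q$. We can then add $L_2$ greedily outside $Q$, since only vertices of $I_2$ are placed there.
\end{proof}

Let $Z$ be the set of vertices with degree at least $t_2+6t_1$ in some colour. By Lemma~\ref{lem:high}, $|Z|<12t_1$. It follows that $n\le 2t_2+12t_1$, since otherwise $Z=V$. Thus $10^6t_1^2/t_2\le k\le 3t_1$, and so
\[
t_2\ge 10^5t_1,
\]
which we use without further mention. A vertex outside $Z$ has degree at least $n-t_2-6t_1\ge t_2-6t_1$ in each colour. Therefore $G_r-Z$ and $G_b-Z$ both have minimum degree at least
\[
\delta=t_2-18t_1 .
\]

\subsection{The Structure of the Colouring}

Call a set $U\subseteq V$ \emph{sealed} in a colour if at most $200t_1t_2$ edges of that colour leave $U$. The proof of the next lemma contains our only case distinction on $T$. The embedding in its first case comes from~\cite{DRS}.

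\begin{lemma}\label{lem:cut}
After exchanging the colours if necessary, the following hold.
\begin{enumerate}
\item[(a)] Some set $U$ with $t_2-40t_1\le|U|\le t_2$ is sealed in blue.
\item[(b)] Every vertex of blue degree at least $20t_1$ has blue degree at least $\Delta(T)$.
\end{enumerate}
\end{lemma}

\begin{proof}
\textbf{Case 1:} $T$ has a vertex $c$ of degree at least $20t_1$.

Then $c\in I_1$, and $c$ has more than $19t_1$ neighbours in $L_2$. We claim that if a vertex $v$ is joined in one colour to a set $U$ of $t_2$ vertices, then $U$ is sealed in that colour. Suppose not, and work in that colour. More than $200t_1t_2\ge 13t_1n$ edges leave $U$, and at most $12t_1n$ of them meet $Z\cup\{v\}$. By Observation~\ref{obs:core}, we can embed the core avoiding $Z\cup\{v\}$, with $I_1$ outside $U$ and the rest inside. Move $c$ to $v$. Add the leaves of $L_2$ not adjacent to $c$ greedily, which is possible as their parents lie outside $Z$ and fewer than $t-19t_1=\delta$ vertices are in use. Since $|U|=t_2$ and only vertices of $I_2$ have been placed in $U$, there is room in $U$ for the remaining leaves at $c$. This gives a monochromatic $T$, so the claim holds.

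Now let $U$ and $U'$ be any two sets of size $t_2$, and let $i=|U\cap U'|$. The edges from $U\cap U'$ to $V\setminus(U\cup U')$, and those from $U\setminus U'$ to $U'\setminus U$, leave both sets. There are at least
\[
i^2+(t_2-i)^2\ge t_2^2/2>400t_1t_2
\]
of them, so $U$ and $U'$ cannot be sealed in different colours. Every vertex has degree at least $t_2$ in some colour, and by the claim this colour is the same for all vertices. Calling it blue, we obtain (a), and also (b) since $\Delta(T)\le t_2$.

\medskip
\noindent\textbf{Case 2:} $\Delta(T)<20t_1$.

Grow a subtree $S$ of $T$ from a vertex of $I_2$, at each step adding an adjacent vertex of $I_1$ together with all its neighbours. Each step adds fewer than $20t_1$ vertices, so we can stop with
\[
t_2-40t_1\le|S|\le t_2-20t_1=\delta-2t_1 .
\]
Embed $S$ greedily in $G_r-Z$. Let $U$ be its image, let $W=V\setminus U$, and set
\[
P=\{y\in V\setminus Z:\ |U\cup N_r(y)|<t\}.
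\]

We claim that $|P|>t_2-20t_1$. If not, every vertex outside $Z$ has at least $2t_1$ red neighbours outside $P\cup Z$, and so has one that does not host a core vertex. Use such neighbours to extend the embedding, one vertex at a time, to the rest of the core. When the chosen vertex hosts a leaf from $L_2$, first move that leaf to an unused red neighbour of its parent. One exists, as fewer than $|S|+2t_1\le\delta$ vertices are in use. After each step, all of $U$ is still occupied. It remains to add the leaves of $L_2$ that are not in $S$. Their parents are not in $S$ either, so each parent was placed on a vertex $y$ with $|U\cup N_r(y)|\ge t$. While fewer than $t$ vertices are in use, $U\cup N_r(y)$ contains an unused vertex, and this must lie in $N_r(y)$. So we can complete a red copy of $T$ greedily, and the claim follows.

Each vertex of $P$ has fewer than $t-|U|\le 41t_1$ red neighbours in $W$, and fewer than $t-\delta\le 41t_1$ blue neighbours in $U$. Count the edges between $P\cap U$ and $P\cap W$, the red ones from their ends in $U$ and the blue ones from their ends in $W$. This gives
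\[
|P\cap U|\,|P\cap W|\le 41t_1\big(|P\cap U|+|P\cap W|\big).
\]
So one of these two sets has at most $82t_1$ vertices, and the other has at least $t_2-102t_1$. Since $|U|,|W|\le t_2+52t_1$, one of $U$ and $W$ has at most $154t_1$ vertices outside $P$. If it is $U$, then at most $(41+154)t_1(t_2+52t_1)\le200t_1t_2$ red edges join $U$ to $W$. If it is $W$, the same bound holds for the blue edges. This proves (a), and (b) is trivial in this case.
\end{proof}

Let $U$ be as in Lemma~\ref{lem:cut}. Discard the vertices of $Z$, and also every vertex that lies in more than $t_2/10$ of the blue edges leaving $U$. At most $4012t_1$ vertices are discarded. Let $X$ and $Y$ be what remains of $U$ and $V\setminus U$. These sets are non-empty, and as $\delta-4012t_1-t_2/10\ge0.8t_2$,
\begin{equation}\label{eq:XY}
G_b[X]\text{ and }G_b[Y]\text{ have minimum degree at least }0.8t_2 .
\end{equation}
From now on $X$ and $Y$ play symmetric roles.

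Like every tree, $T$ has a vertex $s$ such that each component of $T-s$ has at most $t/2$ vertices. We call the components with more than one vertex \emph{branches}. Each branch meets $I_1$, so there are at most $t_1$ of them. The \emph{root} of a branch is its vertex adjacent to $s$, and its other vertices are \emph{deep}. Thus $T$ consists of $s$, the $\deg(s)$ neighbours of $s$, and the deep vertices.

Statements like the next one are proved in~\cite{DRS} for each colour and each kind of tree. We need only one.

\begin{lemma}\label{lem:bridge}
No vertex has $20t_1$ blue neighbours in each of $X$ and $Y$.
\end{lemma}

\begin{proof}
Suppose $v$ does. By Lemma~\ref{lem:cut}(b), there is a set $M\subseteq N_b(v)$ with $\deg(s)\le|M|\le\deg(s)+2t_1$ that has at least $t_1$ vertices in each of $X$ and $Y$. We place $s$ on $v$ and reserve $M$ for the neighbours of $s$. Call a vertex \emph{blocked} if it lies in $M\cup\{v\}$ or hosts a deep vertex.

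Embed the branches in blue, one at a time. If the next branch has $j$ deep vertices, then at most $t+2t_1-j$ vertices are blocked so far. Choose whichever of $X$ and $Y$ has fewer blocked vertices. Place the root on an unused vertex of $M$ in that set, and the deep vertices greedily on unblocked vertices of that set. This succeeds by~\eqref{eq:XY}, because the number of blocked vertices in the set stays at most
\[
\frac{t+2t_1-j}{2}+j\le\frac{3t}{4}+t_1<0.8t_2 .
\]
Finally, place the leaves adjacent to $s$ on unused vertices of $M$. This gives a blue copy of $T$.
\end{proof}

\subsection{The Proof of Proposition~\ref{prop:ub}}

Let $D$ be the set of vertices with fewer than $20t_1$ blue neighbours in $X$. By Lemma~\ref{lem:bridge}, exchanging $X$ and $Y$ if necessary, we may assume $|D|\ge n/2=t_2+2k$. By~\eqref{eq:XY} and the same lemma, $Y\subseteq D\subseteq V\setminus X$, and each vertex of $X$ has fewer than $20t_1$ blue neighbours in $Y$. Setting $m=5000t_1$, we deduce that
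\begin{equation}\label{eq:X}
G_b[X]\text{ has minimum degree at least }\delta-4012t_1-20t_1\ge t-m .
\end{equation}
So we aim to send $m$ vertices of $T$ into $Y$. The following claim supplies the edges for this.

\begin{claim}\label{clm:cross}
If $F\subseteq Y$ and $|F|\le 2m$, then all but at most $t_2/2$ vertices of $X$ have at least $k$ blue neighbours in $Y\setminus F$.
\end{claim}

\begin{proof}
By Lemma~\ref{lem:high}, fewer than $6t_1$ vertices of $X$ have $t_2$ red neighbours in $D$. All the others have more than $2k$ blue neighbours in $D$. The set $F\cup(D\setminus Y)$ has at most $3m$ vertices, all in $D$, so it sends at most $60mt_1=3\cdot10^5t_1^2\le 0.3kt_2$ blue edges to $X$. Hence at most $0.3t_2$ vertices of $X$ receive more than $k$ of these edges. As $6t_1+0.3t_2\le t_2/2$, the claim follows.
\end{proof}

We now send branches across, largest first, as is done in~\cite{DRS} for trees with a vertex adjacent to many leaves. By Claim~\ref{clm:cross} with $F=\emptyset$, some $v\in X$ has at least $k$ blue neighbours in $Y$. Place $s$ on $v$. Embed whole branches in blue, in decreasing order of size, and stop as soon as at least $m$ vertices of $Y$ are in use or no branch is left. All deep vertices will go into $Y\setminus N_b(v)$. We start each branch in one of two ways.

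\begin{itemize}
\item For each of the first $k$ branches, place the root on an unused vertex of $N_b(v)\cap Y$.

\item If we reach a later branch, then the first $k$ lie in $Y$ and have fewer than $m$ vertices in total. So the present branch has fewer than $m/k\le k$ vertices. Let $F$ consist of $N_b(v)\cap Y$ and the used vertices of $Y$, so that $|F|\le 20t_1+m\le 2m$. The vertex $v$ has at least $0.8t_2-t_1>t_2/2$ unused blue neighbours in $X$. By Claim~\ref{clm:cross}, one of them has $k$ blue neighbours in $Y\setminus F$. Place the root on it, and the children of the root on these neighbours.
\end{itemize}

In both cases, complete the branch greedily in $Y\setminus N_b(v)$. This is possible by~\eqref{eq:XY}, since at most $20t_1+m+t/2<0.8t_2$ vertices of $Y$ are in $N_b(v)$ or in use.

If all the branches get embedded, then only leaves adjacent to $s$ remain. There is room for them in $N_b(v)$, which hosts no deep vertex and has at least $\deg(s)$ vertices by Lemma~\ref{lem:cut}(b). Otherwise at least $m$ vertices of $T$ lie in $Y$. We then embed the remaining components of $T-s$ greedily in $X$. This is possible by~\eqref{eq:X}, as $X$ receives at most $t-m$ vertices in all. Either way we have a blue copy of $T$. This contradiction proves Proposition~\ref{prop:ub}, and with it Theorem~\ref{thm:main}. \qed

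\section{Concluding Remarks}\label{sec:cr}

Each term of $\mu$ has one role in the final embedding. The term $t_1^2/t_2$ ensures, in Claim~\ref{clm:cross}, that $O(t_1)$ vertices cannot absorb the blue edges between the two sides. The term $\sqrt{t_1}$ gives $m/k\le k$, so that a branch which cannot cross at $v$ is small enough to cross at a neighbour of $v$. The two choices of parameters in Section~\ref{sec:lb} obstruct exactly these two steps.

We have chosen our constants for ease of checking, and for $t_2\ge500t_1$ those stated in~\cite{DRS} are much better. The problem raised there of sharpening the estimate remains. In particular, it would be interesting to know whether $(f(t_1,t_2)-2t_2)/\mu$ tends to a limit when $t_1$ and $t_2/t_1$ grow and one term of $\mu$ dominates the other.

\end{document}
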